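\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\U}{U_q(G_2^{(1)})}
\newcommand{\Us}{U_p(\widehat{\mathfrak{sl}}_2)}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\leg}{leg}

\begin{document}

\title[Irreducible representations of $\U$]
{Irreducible level one representations of $\U$ in closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}
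\keywords{Vertex operators, Macdonald polynomials}
\subjclass{Primary: 17B37}

\begin{abstract}
We realize both irreducible integrable level one modules of $\U$ on explicit
bases. The Drinfeld currents are built from one bosonic field and from
operators on semi-infinite partitions whose matrix elements are ratios of
products of quantum integers.
\end{abstract}

\maketitle

\section{Introduction}

To compute in a representation of a quantum affine algebra one needs a basis
and formulas for the generators. For the irreducible level one modules of
types ADE both are supplied by the vertex operators of Frenkel and Jing
\cite{FJ}. There are similar constructions for the twisted types \cite{J1}
and for $B_n^{(1)}$ \cite{Br}.

For $G_2^{(1)}$, Jing \cite{J2} proposed a reducible level one action on the
Fock space of four bosons, from which the irreducible modules were to be
extracted by screening operators. (That action needs correction; see Remark
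\ref{R:J}.) As in the classical constructions \cite{BT, GNOS} and in the
theory of quantum $Z$-algebras \cite{J3}, the long root current is a pure
vertex operator, while the short root carries a level three representation of
$U_{q^{1/3}}(\widehat{\mathfrak{sl}}_2)$. The difficulty lies in the
irreducible modules of level three. Free fields \cite{M} give them only as
subquotients. The semi-infinite construction of Ding and Feigin \cite{DF2}
gives monomial bases, but the action has to be found recursively by
straightening monomials.

In this paper we give closed formulas for the irreducible modules
$L(\Lambda_0)$ and $L(\Lambda_2)$ themselves, with no kernel, quotient or
straightening. All currents are expressed through one boson, a lattice, and
two operators together with their adjoints. The matrix elements of these two
operators and the norms of the basis vectors are explicit hook products. The
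result holds for every $q$ which is not a root of unity. We obtain such
formulas for all standard modules of quantum affine $\mathfrak{sl}_2$, at every
level.

Our basis comes from expanding products of the commutative current of
\cite{DF2} in the Macdonald polynomials studied by Feigin, Jimbo, Miwa and
Mukhin \cite{FJMM}. Semi-infinite limits of these polynomials are known to
carry an action of quantum toroidal $\mathfrak{gl}_1$ \cite{FFJMM}. The idea
that vertex operators dressed by a Heisenberg algebra should have factorized
matrix elements comes from \cite{AFLT}, and the symmetric function identity we
use is due to Warnaar \cite{W} and to Carlsson, Nekrasov and Okounkov
\cite{CNO}. What is new here is the closed form of the whole Drinfeld action
on the irreducible modules.

Section two fixes the presentation of $\U$. Section three defines the
representations and states Theorems \ref{T:1} and \ref{T:2}, which are proved
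in section four.

\section{Quantum affine algebra $\U$}

Normalize the simple roots of $G_2$ by $(\al_1|\al_1)=6$, $(\al_1|\al_2)=-3$,
$(\al_2|\al_2)=2$, and write $b_{ij}=(\al_i|\al_j)$. Put
\[
p=q^{1/3},\quad t=p^2,\quad q_1=q,\quad q_2=p,\quad
[n]=\frac{p^n-p^{-n}}{p-p^{-1}},\quad \K=\mathbb C(p^{1/2}).
\]
Unadorned factorials and binomial coefficients are formed from $[n]$.
In Drinfeld's presentation \cite{Dr, B}, the $\K$-algebra $\U$ has generators
$x^\pm_{i,n}$ ($n\in\Z$), $a_{i,n}$ ($n\ne0$), $K_i^{\pm1}$, $q^{\pm d}$ and
central elements $\gamma^{\pm1/2}$. The $K_i$ commute with each other, with
$q^d$ and with the $a_{j,n}$. Conjugation by $q^d$ multiplies $x^\pm_{i,n}$
and $a_{i,n}$ by $q^n$. With $X_i^\pm(z)=\sum_nx^\pm_{i,n}z^{-n}$ the other
relations are
\begin{gather*}
[a_{i,m},a_{j,n}]=\delta_{m+n,0}\frac{[b_{ij}m]}m
 \frac{\gamma^m-\gamma^{-m}}{p-p^{-1}},\qquad
K_iX_j^\pm(z)K_i^{-1}=p^{\pm b_{ij}}X_j^\pm(z),\\
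[a_{i,n},X_j^\pm(z)]=\pm\frac{[b_{ij}n]}n\gamma^{\mp|n|/2}z^nX_j^\pm(z),\\
(z-p^{\pm b_{ij}}w)X_i^\pm(z)X_j^\pm(w)
 =(p^{\pm b_{ij}}z-w)X_j^\pm(w)X_i^\pm(z),\\
[X_i^+(z),X_j^-(w)]=\frac{\delta_{ij}}{q_i-q_i^{-1}}
 \Big(\delta\big(\tfrac{\gamma w}z\big)\psi_i(\gamma^{-1/2}z)
 -\delta\big(\tfrac w{\gamma z}\big)\varphi_i(\gamma^{1/2}z)\Big),\\
\operatorname*{Sym}_{z_1,\dots,z_m}\sum_{r=0}^m(-1)^r\qb mr_{q_i}
 X_i^\pm(z_1)\cdots X_i^\pm(z_r)X_j^\pm(w)X_i^\pm(z_{r+1})\cdots X_i^\pm(z_m)=0.
\end{gather*}
In the last line $i\ne j$ and $m=1-2b_{ij}/b_{ii}$. Here
$\delta(z)=\sum_{n\in\Z}z^n$ and
\begin{align*}
\psi_i(z)&=K_i\exp\Big((p-p^{-1})\sum_{n>0}a_{i,n}z^{-n}\Big),\\
\varphi_i(z)&=K_i^{-1}\exp\Big(-(p-p^{-1})\sum_{n>0}a_{i,-n}z^n\Big).
\end{align*}
Our modules are graded, with $q^d=q^{-\deg}$ and highest weight vectors in
degree $0$. A \emph{standard} module is an irreducible integrable highest
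weight module. At level one, where $\gamma^{1/2}=q^{1/2}$, these are
$L(\Lambda_0)$ and $L(\Lambda_2)$.

The relations with $i=j=2$ define $\Us$, whose generators we denote by
$x^\pm(z)=\sum x_n^\pm z^{-n}$, $a_n$ and $K=p^h$. Its standard modules of
level $k$, where $\gamma^{1/2}=p^{k/2}$, are the modules $M_l$ ($0\le l\le k$)
with $h=l$ on the highest weight vector. Standard modules have their classical
characters, and integrable modules with degrees bounded below are completely
reducible \cite{L}.

\section{Representations on partitions}

Fix $k\ge1$ and $0\le l\le k$. Let $\kappa_N=l$ for even $N$ and
$\kappa_N=k-l$ for odd $N$. Call a weakly decreasing sequence of integers
\emph{admissible} if $\la_i-\la_{i+k}\ge2$ whenever both entries exist. Let
$\cP_l$ be the $\K$-space with basis $\ket\la$, indexed by the infinite
admissible sequences in which every sufficiently negative integer $N$ occurs
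exactly $\kappa_N$ times.

We call $N$ a \emph{cut} of $\la$ if every $N'<N$ occurs $\kappa_{N'}$ times.
If $\la_1,\dots,\la_n$ are the entries $\ge N$, the \emph{head} of $\la$ at
$N$ is the partition $\nu=(\la_1-N,\dots,\la_n-N)$. Zero parts of partitions
are always counted. The heads at $N$ are exactly the admissible partitions
with at most $\kappa_N$ zeros. For an even cut put
\[
h(\la)=Nk-l+2n,\qquad \deg\la=\tfrac14N(Nk-2l)+Nn+|\nu|.
\]
For any box $(i,c)$ let $\arm_\nu=\nu_i-c$ and $\leg_\nu=\nu'_c-i$, where
$\nu'$ is the conjugate partition. These numbers may be negative. Put
$\ep_i=\ep_i(\nu)=n-i-(k+1)\nu_i$.

Give $\cP_l$ the bilinear form for which the $\ket\la$ are orthogonal, with
squared norms
\begin{equation}\label{E:norm}
\cN_\la=([l]!\,[k-l]!)^N\prod_{i=1}^n[\ep_i+1][l-\ep_i]
\prod_{\square\in\nu}\frac{[(k+1)\arm_\nu-\leg_\nu-1]}{[(k+1)(\arm_\nu+1)-\leg_\nu]}
\end{equation}
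for an even cut $N$, and denote adjoints by $*$. Suppose that $\la,\mu$ have
heads $\nu,\xi$ at a common even cut and that $h(\la)-h(\mu)=2j$ with
$0\le j\le k$. Set
\begin{equation}\label{E:C}
C_{\la\mu}=
\prod_{\square\in\nu}\frac{[j+1+\leg_\xi-(k+1)\arm_\nu]}{[1+\leg_\nu-(k+1)\arm_\nu]}
\prod_{\square\in\xi}\frac{[j+(k+1)(\arm_\xi+1)-\leg_\nu]}{[(k+1)(\arm_\xi+1)-\leg_\xi]},
\end{equation}
and introduce the operators
\begin{equation}\label{E:V}
V_j(z)\ket\mu=\sum_{h(\la)=h(\mu)+2j}C_{\la\mu}\,z^{\deg\la-\deg\mu}\ket\la .
\end{equation}
We will see that no denominator vanishes, that $\cN_\la\ne0$, that nothing
depends on the cut, and that $V_0(z)=1+O(z^{-1})$.

Given operators $\pi_n$ ($n\ne0$) and a function $f=f(p,z)$, write
\[
\Gamma_\pm(f)=\exp\sum_{n>0}\frac{f(p^n,z^n)}n\,\pi_{\pm n}.
\]
For example $\Gamma_-([k]z)=\exp\sum_{n>0}\frac{[kn]}{n[n]}\pi_{-n}z^n$.
Define the $\pi_n$ on $\cP_l$ by taking logarithms in
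\begin{equation}\label{E:pi}
\Gamma_+\Big(\frac{[k+2]}{[k+1]z}\Big)=V_0(z),\qquad
\Gamma_-([k]z)=V_0(z^{-1})^*.
\end{equation}
Finally let $h\ket\la=h(\la)\ket\la$ and
\begin{align}
a_n&=\frac{[2n]}np^{-kn/2}\pi_n,\qquad
a_{-n}=\frac{[kn]}np^{kn/2}\pi_{-n}\qquad(n>0),\label{E:a}\\
x^+(z)&=V_1(z)\,\Gamma_+\Big(\frac{p^2-1}z-\frac{[k+3]}{[k+1]z}\Big),\label{E:xp}\\
x^-(z)&=\Gamma_-(-p[k]z)\,V_1(z^{-1})^*\,\Gamma_+\Big(\frac1{[k+1]z}\Big).\label{E:xm}
\end{align}

For $G_2^{(1)}$ we take $k=3$ and $l\in\{0,2\}$. Let $S=\K[b_{-1},b_{-2},\dots]$
be the Fock space of the boson
\begin{equation}\label{E:b}
[b_m,b_n]=\delta_{m+n,0}\frac{[3m]}m\Big([6m]-\frac{[3m]^2}{[2m]}\Big),
\end{equation}
with $\deg b_{-n}=n$, and put
\[
\cF_l=S\otimes\K[T,T^{-1}]\otimes\cP_l .
\]
The vector $f\otimes T^m\otimes\ket\la$ is given the degree
$\deg f+m^2-mh(\la)/2+\deg\la$. Let $\mathsf m$ act on it by $m$, and let
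$\partial=2\mathsf m-h/2$.

\begin{theorem}\label{T:1}
For $k=3$ and $l\in\{0,2\}$ the assignments
\begin{gather*}
\gamma^{1/2}\mapsto q^{1/2},\quad q^d\mapsto q^{-\deg},\quad
K_1\mapsto q^\partial,\quad K_2\mapsto p^{h-3\mathsf m},\\
a_{2,n}\mapsto a_n,\qquad a_{1,n}\mapsto b_n-\frac{[3n]}{[2n]}a_n,\qquad
X_2^\pm(z)\mapsto(-z)^{\mp\mathsf m}x^\pm(z),\\
X_1^\pm(z)\mapsto
\exp\Big(\pm\sum_{n>0}\frac{a_{1,-n}}{[3n]}q^{\mp\frac n2}z^n\Big)
\exp\Big(\mp\sum_{n>0}\frac{a_{1,n}}{[3n]}q^{\mp\frac n2}z^{-n}\Big)
T^{\pm1}z^{1\pm\partial}
\end{gather*}
make $\cF_l$ an irreducible $\U$-module isomorphic to $L(\Lambda_l)$. They
still define an irreducible module when $q^{1/6}$ is specialized to any
nonzero complex number which is not a root of unity.
\end{theorem}

The main step is the following statement, which holds at every level.

\begin{theorem}\label{T:2}
For all $k\ge1$ and $0\le l\le k$, formulas \eqref{E:a}--\eqref{E:xm} make
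$\cP_l$ a $\Us$-module of level $k$ isomorphic to $M_l$. They still define an
irreducible module when $p^{1/2}$ is specialized to any nonzero complex number
which is not a root of unity.
\end{theorem}

For example, let $l=0$ and label vectors by their heads at $0$. Then
$x^+_{-n}\ket\emptyset=\ket{(n)}$ for $n>0$, $\pi_1\ket{(2)}=\ket{(1)}$,
$\cN_{(1)}=[k]$ and $\cN_{(2)}=[k][2k+1]/[k+1]$. By \eqref{E:xm},
$x_2^-x^+_{-2}$ multiplies $\ket\emptyset$ by
$\cN_{(2)}+\cN_{(1)}/[k+1]=[2k]$, as the defining relations demand.

\section{Proof of the Theorems}

We start from the abstract standard modules, construct a basis, and compute
the action in it. Thus no defining relation has to be checked.

Until the end of \S\ref{S:xm} we work in $M=M_l$, where \eqref{E:a} is taken
as the definition of $\pi_{\pm n}$. The defining relations give
$[\pi_m,\pi_n]=m\delta_{m+n,0}$ and, for $n>0$,
\begin{equation}\label{E:comm}
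\begin{gathered}
{}[\pi_n,x^+(z)]=z^nx^+(z),\qquad
[\pi_{-n},x^+(z)]=\frac{[2n]}{[kn]}(p^kz)^{-n}x^+(z),\\
[\pi_{-n},x^-(z)]=-\frac{[2n]}{[kn]}z^{-n}x^-(z).
\end{gathered}
\end{equation}
Let $P_\nu(y_1,\dots,y_n;s,t)$ be the monic Macdonald polynomials
\cite[Ch.~VI]{Mac}, with $s$ in place of Macdonald's $q$. We use four known
results.

\smallskip
(A) \cite{DM, DF2}. On $M$ the coefficients of
\[
B(z)=x^+(z)\Gamma_+\big((1-t)/z\big)=\sum_jB_jz^j
\]
commute with each other, and $B(z)B(tz)\cdots B(t^kz)=0$.

(B) \cite{FJMM}. For admissible $\nu$ the polynomials $P_\nu(y_1,\dots,y_n)$
are regular at $s=t^{-k-1}$. There they form a basis of the symmetric
polynomials that vanish when $y_i=t^{i-1}y_1$ for $1\le i\le k+1$. (This
condition is empty if $n\le k$.)

(C) \cite{P, SF}. The classical standard module has a basis of semi-infinite
monomials indexed by our sequences $\la$. Consequently the weight space of $M$
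with given $h$ and degree has dimension equal to the number of $\la$ with these
values of $h(\la)$ and $\deg\la$.

(D) \cite{W, CNO}. For independent $s,t$ and $j\ge0$,
\begin{multline*}
P_\nu(y_1,\dots,y_n,1,t,\dots,t^{j-1})
\prod_{i=1}^n\frac{(st^{-j}y_i;s)_\infty}{(ty_i;s)_\infty}\\
=\sum_\xi P_\xi(y)
\prod_{\square\in\nu}\frac{t^{\leg_\nu}(1-s^{\arm_\nu}t^{\leg_\xi+j+1})}
 {1-s^{\arm_\nu}t^{\leg_\nu+1}}
\prod_{\square\in\xi}\frac{t^{-\leg_\nu}-s^{\arm_\xi+1}t^{-j}}
 {1-s^{\arm_\xi+1}t^{\leg_\xi}} .
\end{multline*}
The coefficient of $P_\xi$ on the left is the sum
$\sum_\eta P_{\nu/\eta}\big[\frac{1-a}{1-t}\big]Q_{\xi/\eta}\big[\frac{t-s/a}{1-t}\big]$
at $a=t^j$, in plethystic notation. Statement (D) is the evaluation of this
sum as a Nekrasov factor.

\subsection{The basis}

The weights of $M$ satisfy $h^2-4k\deg\le l^2$. The Weyl conjugates of the
highest weight have multiplicity one, attain equality, and have
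$h=h_N:=Nk-\kappa_N$ for some $N\in\Z$. Let $v_N$ be a nonzero vector of this
extremal weight.

\begin{lemma}\label{L:v}
We have $\pi_nv_N=0$ for $n>0$, $x^-_nv_N=0$ for $n\ge N$, $B_jv_N=0$ for
$j<N$, and $B_N^{\kappa_N+1}v_N=0$. The vectors can be scaled so that
$v_{N+1}=B_N^{\kappa_N}v_N=(x^+_{-N})^{\kappa_N}v_N$.
\end{lemma}

\begin{proof}
Applied to $v_N$, the operators $\pi_n$, $x_n^-$ and $B_j^r$ change
$h^2-4k\deg$ by $4kn$, $4(1+kn-h_N)$ and $4r(h_N+r-jk)$ respectively. These
numbers are positive in the cases listed.

By \eqref{E:comm}, $[\pi_n,B_N]=B_{N-n}$ for $n>0$. So $\pi_n$ kills each
$B_N^rv_N$, and therefore $B_N^rv_N=(x^+_{-N})^rv_N$. The elements
$x^+_{-N}$ and $x^-_N$ generate an integrable action of $U_p(\mathfrak{sl}_2)$
for which $v_N$ is a lowest vector of weight $h_N-Nk=-\kappa_N$. Hence
$(x^+_{-N})^{\kappa_N}v_N$ is nonzero, and it has the weight of $v_{N+1}$.
\end{proof}

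From now on $s=t^{-k-1}$ unless stated otherwise.

\begin{proposition}\label{P:basis}
There is a basis $\ket\la$ of $M$, with weights $h(\la)$ and degrees $\deg\la$,
such that for all $N$ and $n$
\begin{equation}\label{E:exp}
B(y_1)\cdots B(y_n)v_N=(y_1\cdots y_n)^N\sum_\la P_\nu(y_1,\dots,y_n)\ket\la .
\end{equation}
The sum is over the $\la$ with cut $N$ whose head $\nu$ at $N$ has $n$ parts.
\end{proposition}

\begin{proof}
By (A) and Lemma \ref{L:v}, the left side divided by $(y_1\cdots y_n)^N$ is a
symmetric power series with the vanishing property in (B). It therefore equals
$\sum_\nu P_\nu(y)u_{N,\nu}$, summed over admissible $\nu$, for unique vectors
$u_{N,\nu}$.

Setting $r$ variables equal to zero replaces $r$ of the currents by $B_N$. It
sends $P_\nu$ to zero if $\nu$ has fewer than $r$ zeros, and otherwise deletes
$r$ zeros from $\nu$. Taking $r=\kappa_N+1$ shows that $u_{N,\nu}=0$ unless
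$\nu$ is a head at $N$. Now take $r=\kappa_N$, and recall that adding $1$ to
every part multiplies $P_\nu$ by the product of the variables. We find that
$u_{N,\nu}=u_{N+1,\tilde\nu}$ whenever $\nu$ and $\tilde\nu$ are the heads of
one sequence $\la$ at the cuts $N$ and $N+1$. So $\ket\la=u_{N,\nu}$ is well
defined, and it has the stated weight and degree.

The span $W$ of the $\ket\la$ is $\sum_N\K[B_j:j\in\Z]v_N$. It is stable under
$\pi_n$ for $n>0$, hence under $x^+(z)$. For $N\le0$ consider the subspace of
$W$ spanned by the vectors $x^+_{n_1}\cdots x^+_{n_r}v_N$ with all $n_i\ge0$.
It is stable under $K^{\pm1}$, $x_0^+$ and the $a_n$ with $n>0$. It is also
stable under $x_1^-$, because $x_1^-v_N=0$ and $[x_n^+,x_1^-]$ is a multiple of
a coefficient of $\psi(z)$ for $n\ge0$. Thus it is stable under the raising
Chevalley generators $x_0^+$ and $x_1^-K^{-1}$, and contains the Demazure
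module generated by $v_N$. These Demazure modules exhaust $M$ as
$N\to-\infty$ \cite{K}. So $W=M$, and (C) shows that the $\ket\la$ are
linearly independent.
\end{proof}

We identify $M$ with $\cP_l$ by means of this basis.

\subsection{Matrix elements}

Put
\[
H_\nu=\prod_{\square\in\nu}[1+\leg_\nu-(k+1)\arm_\nu],\qquad
H'_\nu=\prod_{\square\in\nu}[(k+1)(\arm_\nu+1)-\leg_\nu].
\]
The sum in (D) includes nonadmissible $\xi$, for which $P_\xi$ may have a pole
at $s=t^{-k-1}$. The next lemma lets us specialize it nevertheless.

\begin{lemma}\label{L:reg}
Let $\nu$ be an admissible partition with $n$ parts. Then $H_\nu H'_\nu\ne0$.
Moreover the functional which extracts the coefficient of $P_\nu$ from a
symmetric polynomial in $n$ variables, defined for generic $s$, is regular at
$s=t^{-k-1}$.
\end{lemma}

\begin{proof}
A box in row $i$ with arm $a$ and leg $g$ satisfies
$a\ge\nu_i-\nu_{i+g}\ge2\lfloor g/k\rfloor$. If $g+1=(k+1)a$, then $a\ge1$ and
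$g\ge ka$, so $a\ge2a$. If $g=(k+1)(a+1)$, then $a\ge2a+2$. Both are
impossible, which proves the first claim.

Macdonald's first difference operator $D$ has entries in $\Z[s,t]$ in the
monomial basis, and eigenvalue $E_\xi=\sum_is^{\xi_i}t^{n-i}$ on $P_\xi$. In
degree $|\nu|$ our functional sends $f$ to the coefficient of $y^\nu$ in
\[
\prod_{\xi\ne\nu,\ |\xi|=|\nu|}\frac{D-E_\xi}{E_\nu-E_\xi}\,f .
\]
Since $E_\xi$ specializes to $\sum_it^{\ep_i(\xi)}$, it suffices to show that
the multiset $\{\ep_i(\nu)\}$ distinguishes $\nu$ from all other partitions
with $n$ parts.

Suppose $\ep_i(\nu)=\ep_j(\nu)+1$, that is, $j-i-1=(k+1)c$ with
$c=\nu_i-\nu_j$. If $c\ne0$ then $|j-i|\ge k|c|$, and admissibility gives
$|c|\ge2|c|$. So $c=0$ and $j=i+1$. As $\nu$ has no $k+1$ equal parts, the
multiset contains no $k+1$ consecutive integers. A partition $\xi$ with the
same multiset therefore has no $k+1$ equal parts either, whence
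$\ep_i(\xi)\le\ep_{i+k+1}(\xi)$. Also $\ep_i(\xi)\equiv n-i$ modulo $k+1$. So
the sequence $\ep_i(\xi)$ is recovered by sorting each residue class of the
multiset, and $\xi=\nu$.
\end{proof}

\begin{proposition}\label{P:V}
For $0\le j\le k$ the numbers \eqref{E:C} do not depend on the cut, and
\begin{equation}\label{E:VB}
V_j(z)=B(p^{1-j}z)B(p^{3-j}z)\cdots B(p^{j-1}z)\,
\Gamma_+\Big(\frac{[k+j+2]}{[k+1]z}\Big).
\end{equation}
\end{proposition}

\begin{proof}
Let $\la,\mu$ have heads $\nu,\xi$, with $n+j$ and $n$ parts, at an even cut
$N$. Put $u=p^{1-j}z$, so that
\[
\frac{[k+j+2]}{[k+1]z}=\frac{t-st^{-j}}{(1-s)u}.
\]
Apply the right side of \eqref{E:VB} to \eqref{E:exp}, and move $\Gamma_+$ to
the right by \eqref{E:comm}. After division by $(y_1\cdots y_n)^N$, the
coefficient of $\ket\la$ is
\[
z^{jN}P_\nu(y_1,\dots,y_n,u,tu,\dots,t^{j-1}u)
\prod_i\frac{(st^{-j}y_i/u;s)_\infty}{(ty_i/u;s)_\infty}.
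\]
The matrix element from $\ket\mu$ to $\ket\la$ is the coefficient of
$P_\xi(y)$ in this series. By Lemma \ref{L:reg} it is $z^{jN}u^{|\nu|-|\xi|}$
times the specialization of the product in (D).

Using $1-t^e=-p^e(p-p^{-1})[e]$, that product becomes $p^cC_{\la\mu}$ with
\[
c=\sum_{\square\in\nu}(j+\leg_\nu+\leg_\xi)
 -\sum_{\square\in\xi}(j+\leg_\nu+\leg_\xi).
\]
The sum of $1+\leg_\nu+\leg_\xi$ over either diagram is $\sum_r\nu'_r\xi'_r$.
Hence $c=(j-1)(|\nu|-|\xi|)$, and the matrix element is
$C_{\la\mu}z^{jN+|\nu|-|\xi|}=C_{\la\mu}z^{\deg\la-\deg\mu}$.
\end{proof}

The cases $j=0$ and $j=1$ give the first formula in \eqref{E:pi} and formula
\eqref{E:xp}.

\subsection{Creation operators and the current $x^-(z)$}\label{S:xm}

Let $\Sigma\la=(\la_1+2,\la_2+2,\dots)$ and $\Sigma\ket\la=\ket{\Sigma\la}$.
Then $h(\Sigma\la)=h(\la)+2k$ and $\deg\Sigma\la=\deg\la+k+h(\la)$.

\begin{proposition}\label{P:xm}
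The operator $\Sigma$ commutes with all $\pi_n$, and
\begin{align}
V_k(z)&=\qb kl\,\Gamma_-([k]z)\,\Sigma z^{k+h},\label{E:Vk}\\
\qb kl\,x^-(z)\,\Sigma z^{k+h}
&=[k]\,\Gamma_-(-p[k]z)\,V_{k-1}(z)\,\Gamma_+\Big(\frac1{[k+1]z}\Big).\label{E:Vk1}
\end{align}
\end{proposition}

\begin{proof}
The first formula rests on a difference equation of the kind found in
\cite{DF1}. By \eqref{E:comm},
\[
G(z_1,\dots,z_j):=\prod_{a<b}\frac{z_a-tz_b}{z_a-z_b}\,x^+(z_1)\cdots x^+(z_j)
=\prod_aB(z_a)\prod_a\Gamma_+\Big(\frac{t-1}{z_a}\Big).
\]
Its matrix elements are symmetric Laurent polynomials. Let
$G_j(z)=G(p^{1-j}z,p^{3-j}z,\dots,p^{j-1}z)$. Then $G_{k+1}(z)=0$ by (A). By
\eqref{E:VB}, $V_j(z)=G_j(z)\Gamma_+(g_j/z)$ with
$g_j=(1-t)[j]+[k+j+2]/[k+1]$. In particular
\begin{equation}\label{E:g}
g_k=p^{-k}[2],\qquad g_{k-1}=p^{1-k}[2]-1/[k+1].
\end{equation}

The series $\Psi(z)=\psi(\gamma^{-1/2}z)=p^h\Gamma_+((t-t^{-1})/z)$ and
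$\Phi(z)=\varphi(\gamma^{1/2}z)=p^{-h}\Gamma_-((1-t^k)z)$ satisfy
\begin{gather*}
(p-p^{-1})[x^+(z),x_m^-]=(p^{-k}z)^m\Psi(z)-(p^kz)^m\Phi(z),\\
\Psi(z)x^+(w)=\frac{tz-w}{z-tw}x^+(w)\Psi(z),\qquad
x^+(z)\Phi(w)=\frac{tz-w}{z-tw}\Phi(w)x^+(z).
\end{gather*}
Write $G^{(a)}$ for $G$ with $z_a$ omitted. On matrix elements, regarded as
rational functions, we obtain
\begin{multline*}
(p-p^{-1})[G,x^-_m]=
\sum_a(p^{-k}z_a)^m\prod_{b\ne a}\frac{z_b-tz_a}{z_b-z_a}\,G^{(a)}\Psi(z_a)\\
-\sum_a(p^kz_a)^m\prod_{b\ne a}\frac{z_a-tz_b}{z_a-z_b}\,\Phi(z_a)G^{(a)}.
\end{multline*}
When $z_{a+1}=tz_a$ for all $a$, only $a=j$ survives in the first sum and only
$a=1$ in the second. Thus
\begin{multline}\label{E:Gx}
[G_j(z),x_m^-]=\frac{p^{j-1}[j]}{p-p^{-1}}
\Big((p^{j-1-k}z)^mG_{j-1}(z/p)\Psi(p^{j-1}z)\\
-(p^{k+1-j}z)^m\Phi(p^{1-j}z)G_{j-1}(pz)\Big).
\end{multline}

By \eqref{E:comm} we can write
$G_k(z)=\Gamma_-([k]z)Z(z)\Gamma_+(-g_k/z)$, where $Z(z)$ commutes with all
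$\pi_n$. For $j=k+1$, equation \eqref{E:Gx} reads
$G_k(z/p)\Psi(p^kz)=\Phi(p^{-k}z)G_k(pz)$. The exponentials on the two sides
agree, which leaves $Z(z/p)p^h=p^{-h}Z(pz)$. Since $Z(z)$ raises $h$ by $2k$,
it follows that $Z(z)=Rz^{k+h}$ with $R$ independent of $z$. So
$V_k(z)=\Gamma_-([k]z)Rz^{k+h}$.

To find $R$, note that \eqref{E:VB} gives
\[
(1-p^{k+1}y/z)(1-p^{-k-1}y/z)V_k(z)B(y)=B(y)V_k(z).
\]
The lowest power of $z$ yields $y^2RB(y)=B(y)R$. For even $N$ the vector
$Rv_N$ has the weight of $v_{N+2}$, whose head at $N$ is $(1^{k-l},0^l)$. The
corresponding Macdonald polynomial is the elementary symmetric polynomial of
degree $k-l$. Its value at $(p^{1-k},p^{3-k},\dots,p^{k-1})$ is $\qb kl$, so
\eqref{E:exp} gives $Rv_N=\qb klv_{N+2}$. Applying $R$ to \eqref{E:exp} now
shows that $R=\qb kl\Sigma$. This proves the first assertion and \eqref{E:Vk}.

For \eqref{E:Vk1}, take $v\in M$ and put $v'=Rz^{k+h}\Gamma_+(-g_k/z)v$, a
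Laurent polynomial in $z$. By \eqref{E:comm},
\[
x^-(w)\Gamma_-([k]z)=\sum_{r\ge0}[r+1](z/w)^r\,\Gamma_-([k]z)x^-(w).
\]
For large $m$ we have $x^-_nv=x_n^-v'=0$ for all $n\ge m$. Therefore
\begin{align*}
[G_k(z),x_m^-]v&=-\Gamma_-([k]z)\sum_{r\in\Z}[r+1]z^rx^-_{m-r}v'\\
&=\frac{\Gamma_-([k]z)}{p-p^{-1}}
\Big(p^{-1}(z/p)^mx^-(z/p)-p\,(pz)^mx^-(pz)\Big)v'.
\end{align*}
This holds for all large $m$, so we may equate the coefficients of $(z/p)^m$
here and in \eqref{E:Gx} with $j=k$:
\[
\Gamma_-([k]z)\,x^-(z/p)\,Rz^{k+h}\,\Gamma_+(-g_k/z)
=p^k[k]\,G_{k-1}(z/p)\Psi(p^{k-1}z).
\]
Replacing $z$ by $pz$ gives
\[
x^-(z)Rz^{k+h}=[k]\,\Gamma_-(-p[k]z)\,G_{k-1}(z)\,\Gamma_+(p^{1-k}[2]/z),
\]
which is \eqref{E:Vk1} by \eqref{E:g}.
\end{proof}

\subsection{The norms}

\begin{proposition}\label{P:sym}
The numbers \eqref{E:norm} are nonzero and independent of the cut. If
$h(\la)-h(\mu)=2j$ with $0\le j\le k$, then
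\begin{equation}\label{E:sym}
C_{\Sigma\mu,\la}\,\cN_\mu
=\frac{[k-j]!}{[j]!\,[l]!\,[k-l]!}\,C_{\la\mu}\,\cN_\la .
\end{equation}
\end{proposition}

\begin{proof}
Fix a common even cut, and let $\nu,\xi$ be the heads of $\la,\mu$. If $\xi$
has $n$ parts, the head of $\Sigma\mu$ is
$\bar\xi=(\xi_1+2,\dots,\xi_n+2,1^{k-l},0^l)$. Separating its first two
columns gives
\begin{equation}\label{E:H}
H_{\bar\xi}=[k-l]!\,D_\xi H_\xi,\qquad
D_\xi=\prod_i[\ep_i(\xi)+1][\ep_i(\xi)-l].
\end{equation}
Apart from its first factor, $\cN_\mu$ equals
$(-1)^{|\xi|+n}D_\xi H_\xi/H'_\xi$. So it is nonzero by Lemma \ref{L:reg}.

For a finite sum of powers of $t$ let $\Pi(\sum t^e)=\prod[e]$, and let
$\vee$ denote the substitution $t\mapsto t^{-1}$. Then
$C_{\la\mu}=\Pi(\cT_{\nu\xi})/(H_\nu H'_\xi)$, where
\[
\cT_{\nu\xi}=t^j\Big(\sum_{\square\in\nu}s^{\arm_\nu}t^{\leg_\xi+1}
+\sum_{\square\in\xi}s^{-\arm_\xi-1}t^{-\leg_\nu}\Big).
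\]
Put $\chi_\nu=\sum_{(i,c)\in\nu}s^{c-1}t^{1-i}$. By the tangent character
formula of \cite[\S2]{NY}, the expression in parentheses equals
$\chi_\nu+ts^{-1}\chi_\xi^\vee-(1-s^{-1})(1-t)\chi_\nu\chi_\xi^\vee$. For a
partition $\xi$ with $n$ parts let
\[
Y_\xi=1-(1-t)\sum_it^{\ep_i(\xi)}=t^n\big(1-(1-s)(1-t^{-1})\chi_\xi\big).
\]
Then, using $st^k=t^{-1}$ in the second formula,
\[
\cT_{\nu\xi}=\frac{t\,(Y_\nu Y_\xi^\vee-t^j)}{(1-s)(1-t)},\qquad
Y_{\bar\xi}=\frac st\,Y_\xi+(1-s)(t^l+t^{-1}).
\]
The first formula applies to $\cT_{\bar\xi\nu}$ with $k-j$ in place of $j$.
Substituting the second into it, we get
\[
\cT_{\bar\xi\nu}^\vee+\sum_{r=1}^jt^r+\sum_{r=1}^lt^{-r}
=\cT_{\nu\xi}+(t+t^{-l})\sum_it^{\ep_i(\nu)}+\sum_{r=1}^{k-j}t^{-r}.
\]
Apply $\Pi$. Since $\cT_{\bar\xi\nu}$ has $|\nu|+|\xi|+2n+k-l$ terms, the
result is
\[
[j]!\,[l]!\,\Pi(\cT_{\bar\xi\nu})
=(-1)^{|\nu|+|\xi|+j}[k-j]!\,D_\nu\,\Pi(\cT_{\nu\xi}).
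\]
Dividing by $H_{\bar\xi}H'_\nu$ and using \eqref{E:H} gives \eqref{E:sym} for
the chosen cut.

Clearly $C_{\mu\mu}=1$. So \eqref{E:sym} with $\la=\mu$ gives
$C_{\Sigma\mu,\mu}=\qb kl$, and then with $\la=\Sigma\mu$ it gives
$\cN_{\Sigma\mu}=([l]![k-l]!)^2\cN_\mu$. Lowering the cut by $2$ changes the
head of $\mu$ from $\xi$ to $\bar\xi$ and divides the first factor of
\eqref{E:norm} by $([l]![k-l]!)^2$. Hence $\cN_\mu$ is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:2}]
Shifting the cut shows that $C_{\Sigma\mu,\la}=C_{\mu,\Sigma^{-1}\la}$. So
\eqref{E:sym} says that
\[
V_{k-j}(z)=\frac{[k-j]!}{[j]!\,[l]!\,[k-l]!}\,V_j(z^{-1})^*\,\Sigma z^{k+h}.
\]
For $j=0$ this turns \eqref{E:Vk} into the second formula of \eqref{E:pi}. For
$j=1$ it turns \eqref{E:Vk1} into \eqref{E:xm}. Together with Proposition
\ref{P:V}, this proves the theorem over $\K$.

All matrix elements lie in $\mathbb Q[p^{\pm1/2},[n]^{-1}:n\ge1]$, and the
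$\cN_\la$ are units of this ring. So the module and its nondegenerate form can
be specialized. The specialized module is generated by $v_1$. Indeed
$(x^-_N)^{\kappa_N}v_{N+1}=([\kappa_N]!)^2v_N$, so with Lemma \ref{L:v} we reach
every $v_N$. By \eqref{E:exp}, $B_{\la_1}\cdots B_{\la_n}v_N$ is $\ket\la$ plus
terms whose heads are larger in the dominance order, so we reach every
$\ket\la$.

The submodules are the subspaces, graded by $h$ and degree, which are stable
under all $\pi_n$ and all coefficients of $V_1$ and $V_1^*$. By \eqref{E:pi},
$\pi_n^*$ is a nonzero multiple of $\pi_{-n}$. Hence the orthogonal complement
of a submodule is a submodule. A proper submodule misses the one-dimensional
weight space of $v_1$, so its complement contains $v_1$ and is the whole
module. The submodule is therefore zero.
\end{proof}

\subsection{The long root}

It remains to add the long root current, following the idea of
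\cite{BT, GNOS, J2}.

\begin{proof}[Proof of Theorem \ref{T:1}]
Let $L=L(\Lambda_l)$ and write $K_1=q^\partial$ on $L$. Every $x^\pm_{i,n}$ is
locally nilpotent on $L$, because real root strings of weights are finite. For
the generators with $i=1$, the module $L$ is thus a direct sum of standard
$U_q(\widehat{\mathfrak{sl}}_2)$-modules of level one. On each summand the
currents are given by the vertex operators of \cite{FJ}. Hence $X_1^\pm(z)$
has the form stated in the theorem, for an invertible operator $T$ of weight
$\al_1$ which raises the degree by $1+\partial$.

The two exponentials in $X_1^\pm(z)$ already account for its commutators with
all $a_{i,n}$, so $T$ commutes with these. Moving the exponentials to the
outside in $[X_1^\pm(z),X_2^\mp(w)]=0$ gives
\[
(1-w/z)\,T^{\pm1}z^{1\pm\partial}X_2^\mp(w)
=(1-z/w)\,X_2^\mp(w)\,T^{\pm1}z^{1\pm\partial}.
\]
As $X_2^\mp(w)$ changes $\partial$ by $\pm1$, this means that
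$X_2^\mp(w)T^{\pm1}=-wT^{\pm1}X_2^\mp(w)$. Consequently
\begin{equation}\label{E:T}
X_2^\pm(w)\,T^m=(-w)^{\mp m}\,T^mX_2^\pm(w).
\end{equation}

The elements $b_n=a_{1,n}+\frac{[3n]}{[2n]}a_{2,n}$ commute with $T$, the
$a_{2,m}$ and $X_2^\pm(z)$, and they satisfy \eqref{E:b}. This Heisenberg
algebra is nondegenerate, since
\begin{equation}\label{E:nd}
[6n][2n]-[3n]^2=[n][3n](p^{4n}-1+p^{-4n})\ne0 .
\end{equation}
Let $\Omega$ be the space of vectors killed by all $b_n$ with $n>0$ and having
$G_2$-weight in $\Z\al_2$. The weight lattice of $G_2$ is $\Z\al_1+\Z\al_2$, so
\[
L=S\otimes\K[T,T^{-1}]\otimes\Omega .
\]
By \eqref{E:T}, the generators act on this product by the formulas of the
theorem, with the level three $\Us$-module $\Omega$ in place of $\cP_l$.

These formulas show that a submodule $\Omega'\subset\Omega$ gives a submodule
$S\otimes\K[T^{\pm1}]\otimes\Omega'$ of $L$. So $\Omega$ is irreducible, and
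hence standard. The degree zero part of $L$ is the trivial module if $l=0$ and
the seven-dimensional module if $l=2$. Its weights in $\Z\al_2$ are $0$ in the
first case and $0,\pm\al_2$ in the second. Thus $\Omega\cong M_l$, and Theorem
\ref{T:2} gives $L\cong\cF_l$.

The formulas specialize as before, and \eqref{E:nd} remains nonzero. A
submodule of the specialized $\cF_l$ is graded by weight and is stable under
the $b_n$. It is stable under $T^{\pm1}$ too, as one sees by removing the
exponentials from $X_1^\pm(z)$. It therefore has the form
$S\otimes\mathbb C[T^{\pm1}]\otimes\Omega'$ for a submodule
$\Omega'\subset\cP_l$. Irreducibility follows from Theorem \ref{T:2}.
\end{proof}

\begin{remark}\label{R:J}
We have not used Theorem 3.1 of \cite{J2}, because in its arXiv version the
operators violate a Serre relation. Their zero modes are misprinted, and we
read them as the operator products (4.2) and (4.6) of that paper require. In
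its notation, put $\eta=\al_2+\beta_2$. Then $X_1^+(z)$ has zero mode part
$e^{\al_1}z^{a_1(0)}$, and the two terms of $X_2^+(z)$ have zero mode parts
$\pm(p-p^{-1})^{-1}e^\eta z^{a_2(0)+b(0)}q^{\mp b(0)/2}$. The generator
$e_i=x^+_{i,0}$ is there the coefficient of $z^{-1}$. Therefore
\[
e_2\,e^\eta=0,\qquad e_1\,e^\eta=\pm e^{\al_1+\eta},\qquad
e_2\,e^{\al_1+m\eta}=\pm[m]\,e^{\al_1+(m+1)\eta}.
\]
So $\sum_r(-1)^r\qb4re_2^{4-r}e_1e_2^r$ sends $e^\eta$ to
$\pm[4]!\,e^{\al_1+5\eta}\ne0$. The verification in \cite{J2} concerns an
identity of rational functions, whereas the terms of the Serre relation are
expanded in different regions.
\end{remark}

Our method uses the fact that $G_2$ has a single short simple root. Formulas
of the same kind for $F_4^{(1)}$ and for $C_n^{(1)}$ with $n\ge3$ would require
a higher rank version of Theorem \ref{T:2}, which we have not proved.

\begin{thebibliography}{FFJMM}

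\bibitem[AFLT]{AFLT} V. Alba, V. Fateev, A. Litvinov and G. Tarnopolskiy,
\emph{On combinatorial expansion of the conformal blocks arising from AGT
conjecture}, Lett. Math. Phys. 98 (2011).

\bibitem[B]{B} J. Beck, \emph{Braid group action and quantum affine algebras},
Comm. Math. Phys. 165 (1994).

\bibitem[Br]{Br} D. Bernard, \emph{Vertex operator representations of the
quantum affine algebra $U_q(B_r^{(1)})$}, Lett. Math. Phys. 17 (1989).

\bibitem[BT]{BT} D. Bernard and J. Thierry-Mieg, \emph{Level one
representations of the simple affine Kac--Moody algebras in their homogeneous
gradations}, Comm. Math. Phys. 111 (1987).

\bibitem[CNO]{CNO} E. Carlsson, N. Nekrasov and A. Okounkov, \emph{Five
dimensional gauge theories and vertex operators}, Mosc. Math. J. 14 (2014).

\bibitem[DF1]{DF1} J. Ding and B. Feigin, \emph{Difference equations of quantum
current operators and quantum parafermion construction}, Publ. RIMS 33 (1997).

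\bibitem[DF2]{DF2} J. Ding and B. Feigin, \emph{Commutative quantum current
operators, semi-infinite construction and functional models}, Represent.
Theory 4 (2000); q-alg/9612009.

\bibitem[DM]{DM} J. Ding and T. Miwa, \emph{Zeros and poles of quantum current
operators and the condition of quantum integrability}, Publ. RIMS 33 (1997);
q-alg/9608001.

\bibitem[Dr]{Dr} V. Drinfeld, \emph{A new realization of Yangians and quantized
affine algebras}, Soviet Math. Dokl. 36 (1988).

\bibitem[FFJMM]{FFJMM} B. Feigin, E. Feigin, M. Jimbo, T. Miwa and E. Mukhin,
\emph{Quantum continuous $\mathfrak{gl}_\infty$: semi-infinite construction of
representations}, Kyoto J. Math. 51 (2011).

\bibitem[FJMM]{FJMM} B. Feigin, M. Jimbo, T. Miwa and E. Mukhin,
\emph{Symmetric polynomials vanishing on the shifted diagonals and Macdonald
polynomials}, Int. Math. Res. Not. (2003); math/0209042.

\bibitem[FJ]{FJ} I. Frenkel and N. Jing, \emph{Vertex representations of
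quantum affine algebras}, Proc. Nat. Acad. Sci. USA 85 (1988).

\bibitem[GNOS]{GNOS} P. Goddard, W. Nahm, D. Olive and A. Schwimmer,
\emph{Vertex operators for non-simply-laced algebras}, Comm. Math. Phys. 107
(1986).

\bibitem[J1]{J1} N. Jing, \emph{Twisted vertex representations of quantum
affine algebras}, Invent. Math. 102 (1990).

\bibitem[J2]{J2} N. Jing, \emph{Level one representations of
$U_q(G_2^{(1)})$}, q-alg/9710023.

\bibitem[J3]{J3} N. Jing, \emph{Quantum $Z$-algebras and representations of
quantum affine algebras}, math/9806043.

\bibitem[K]{K} M. Kashiwara, \emph{The crystal base and Littelmann's refined
Demazure character formula}, Duke Math. J. 71 (1993).

\bibitem[L]{L} G. Lusztig, \emph{Introduction to quantum groups},
Birkh\"auser, 1993.

\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall
polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[M]{M} A. Matsuo, \emph{A $q$-deformation of Wakimoto modules, primary
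fields and screening operators}, Comm. Math. Phys. 160 (1994).

\bibitem[NY]{NY} H. Nakajima and K. Yoshioka, \emph{Instanton counting on
blowup. I}, Invent. Math. 162 (2005).

\bibitem[P]{P} M. Primc, \emph{Vertex operator construction of standard modules
for $A_n^{(1)}$}, Pacific J. Math. 162 (1994).

\bibitem[SF]{SF} A. Stoyanovsky and B. Feigin, \emph{Functional models for
representations of current algebras and semi-infinite Schubert cells}, Funct.
Anal. Appl. 28 (1994).

\bibitem[W]{W} S. O. Warnaar, \emph{The $\mathfrak{sl}_3$ Selberg integral},
Adv. Math. 224 (2010).

\end{thebibliography}

\end{document}
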